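\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\rems}{\noindent\textsl{REMARKS:} }
\newcommand{\rem}{\noindent\textsl{REMARK:} }
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\zn}{\bZ^n}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\mif}{M^{\infty,1}}
\newcommand{\inv}{^{-1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
We determine how large the symbol of an inverse can be in the weighted
Sj\"ostrand class $\mif_v$. The answer is an explicit function of $v$ defined by
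subset sums. It is sharp up to constants for every weight that increases in each
coordinate, and up to an exponent $1+\eps$ for every admissible weight. As
consequences we characterize the weights with norm-controlled inversion and find
the optimal bounds for polynomial, logarithmic, and subexponential weights.
\end{abstract}

\title{Sharp Bounds in the Wiener Property of Sj\"ostrand's Class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Sj\"ostrand~\cite{Sjo95} discovered that the Weyl transforms with symbols in
$\mif(\bR^{2d})$ form an algebra that is closed under inversion on $L^2(\bR^d)$.
Gr\"ochenig~\cite{Gro06} showed that these operators are characterized by their
almost diagonalization in a Gabor frame, and combined this fact with a theorem of
Baskakov~\cite{Bas90} to obtain the weighted Wiener property: \emph{if $v$ is an
admissible weight, $\sigma\in\mif_v$, and $\sigma^w$ is invertible on $L^2$, then
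$(\sigma^w)\inv=\tau^w$ with $\tau\in\mif_v$.} This theorem has since been carried
over to locally compact abelian groups~\cite{GS07}, to solid convolution
algebras~\cite{GR08}, and to quasi-Banach algebras~\cite{CG22,GPT22}.

These results do not say how large $\tau$ is. The best possible bound is
\[
N_v(\kappa)=\sup\big\{\|\tau\|_{\mif_v}:\ \|\sigma\|_{\mif_v}\le\kappa,\
\tau^w=(\sigma^w)\inv,\ \|\tau^w\|\le1\big\},
\]
where $\|\cdot\|$ denotes the operator norm on Hilbert space. By homogeneity,
$\|\tau\|_{\mif_v}\le\|\tau^w\|\,N_v(\|\sigma\|_{\mif_v}\|\tau^w\|)$. One speaks of
\emph{norm-controlled inversion} if $N_v(\kappa)$ is finite for all $\kappa$.

Norm control already fails for absolutely convergent Fourier
series~\cite{Nik99}; the exact threshold of this failure was found recently by
Ohrysko~\cite{Ohr26}. For commutative weighted algebras, estimates and criteria
are due to El-Fallah, Nikolski, and Zarrabi~\cite{ENZ}, El-Fallah and
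Ezzaaraoui~\cite{EE02}, and Aleman and Dahlner~\cite{AD06}. In the
non-commutative setting, upper bounds are known for particular families of
weights, see Gr\"ochenig and Klotz~\cite{GK14}, Samei and
Shepelska~\cite{SaSh19}, and Flores~\cite{Flo24}. Closest to our subject are the
polynomial bounds for matrices with polynomial off-diagonal decay of Shin and
Sun~\cite{SS19} and Fang and Shin~\cite{FS20}. The exponent in~\cite{SS19} was shown
there to be optimal up to an additive error of $1$.

In this paper we compute $N_v$. For a finite sequence $\by=(y_1,\dots,y_L)$ in
$\bZ^{2d}$, with repetitions allowed, let
$\Sigma(\by)=\{\sum_{i\in I}y_i: I\subseteq\{1,\dots,L\}\}$ be the set of its
subset sums, and define
\begin{equation}\label{psi}
\Psi_v(\kappa)=\sup_{\by}\
\frac{\sum_{x\in\Sigma(\by)}v(x)}{\prod_{i=1}^L\big(1+v(y_i)/\kappa\big)}
\ \in[1,\infty].
\end{equation}
Our main result, Theorem~\ref{main}, asserts that for every admissible weight $v$
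there is a constant $C$ such that the following holds for all $\kappa\ge1$.

(a) $\Psi_v(\kappa)\le C\,N_v(C\kappa)$.

(b) $N_v(\kappa)\le C\,\Psi_v(C\kappa)$, if $v(z)$ is non-decreasing in each $|z_i|$.

(c) $N_v(\kappa)\le C\,\Psi_v(C\kappa/\eps)^{1+\eps}$ for $0<\eps\le1$, without any
further hypothesis.

We draw three conclusions. First, $\mif_v$ has norm-controlled inversion if and
only if
\begin{equation}\label{crit}
\inf_{L\ge1}a_L(v)^{1/L}=0,\qquad\text{where}\quad
a_L(v)=\limsup_{\substack{y_1,\dots,y_L\in\bZ^{2d}\\ \min|y_i|\to\infty}}
\frac{v(y_1+\dots+y_L)}{v(y_1)\cdots v(y_L)} .
\end{equation}
Conditions of this type go back to the commutative theory~\cite{ENZ,EE02}.

Second, we obtain the true growth of $N_v$ for the standard weights. As
$\kappa\to\infty$,
\begin{equation}\label{table}
\begin{aligned}
N_v(\kappa)&\asymp\kappa^{(s+2d)/\min(s,1)}&&\text{for } v(z)=(1+|z|)^s,\ s>0,\\
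\log N_v(\kappa)&\asymp\kappa^{1/r}&&\text{for } v(z)=\log^r(e+|z|),\ r>0,\\
\log N_v(\kappa)&\asymp\kappa^{b/(1-b)}&&\text{for } v(z)=e^{a|z|^b},\ a>0,\ 0<b<1.
\end{aligned}
\end{equation}
In the first line our contribution is the lower bound, since upper bounds of this
kind are available from the work cited above.

Third, our examples show that the exponent of Shin and Sun is exactly optimal on
the lattices $\zn$.

The upper bounds come from a form of Wiener's lemma with absolute constants
(Theorem~\ref{folner}). It estimates the inverse of a matrix by the size of
\emph{any} finite set that is almost invariant under the shifts occurring in the
matrix. It also yields a new proof of the weighted Wiener property of~\cite{Gro06}.

Section~2 collects notation and the facts that we import from time-frequency
analysis. Section~3 contains the two central estimates for inverse matrices. In
Section~4 we deduce the results above and state what remains open.

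\section{Weights, Matrices, and Gabor Frames}

Throughout, $n=2d$, and $e_1,\dots,e_n$ is the standard basis of $\bR^n$. The
results on matrices hold for every $n\ge1$.

\subsection{Weight Functions}
As in~\cite{Gro06}, a function $v:\bR^n\to(0,\infty)$ is \emph{admissible} if it is
continuous, even in each coordinate, submultiplicative, and satisfies $v(0)=1$ and
the GRS-condition $\lim_{k\to\infty}v(kz)^{1/k}=1$ for all $z$. Then $v\ge1$. We
call $v$ \emph{monotone} if $v(z)\le v(z')$ whenever $|z_i|\le|z_i'|$ for all $i$.
The letter $v$ always denotes an admissible weight.

For a non-negative function $\phi$ and a finite set $E$ we write
$\phi(E)=\sum_{x\in E}\phi(x)$. If $\phi$ is submultiplicative, then
$\phi(E+E')\le\phi(E)\phi(E')$.

\subsection{Subset Sums}
For a finite, possibly empty, sequence $\by$ put
\[
|\by|_v=\sum_iv(y_i),\qquad
\Pi_\theta(\by)=\prod_i\big(1+v(y_i)/\theta\big)\le e^{|\by|_v/\theta}.
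\]
Thus $\Psi_v(\theta)=\sup_\by v(\Sigma(\by))/\Pi_\theta(\by)$, and $\Psi_v$ is
non-decreasing. On $\zn$ define
\[
w_\theta(x)=\inf\Big\{\Pi_\theta(\by):\ \sum_iy_i=x\Big\}.
\]
This function is submultiplicative and even in each coordinate, $w_\theta(0)=1$,
and $1\le w_\theta\le1+v/\theta$. If $b=b_1+\dots+b_k$, then
$b+\Sigma(\by)\subseteq\Sigma(b_1,\dots,b_k,y_1,\dots,y_L)$. Hence
\begin{equation}\label{shift}
v\big(b+\Sigma(\by)\big)\le\Psi_v(\theta)\,w_\theta(b)\,\Pi_\theta(\by)
\qquad\text{for all } b\in\zn .
\end{equation}

We will use the lattices $\Lambda=\frac12\zn$ and $\Lambda^\circ=2\zn$. Let
$\Psi_v^\Lambda$ and $\Psi_v^{\Lambda^\circ}$ be defined by~\eqref{psi} with
sequences in these lattices. The choice of lattice affects only constants.

\begin{lemma}\label{lattice}
For $\kappa\ge1$ we have
$\Psi_v^{\Lambda^\circ}(\kappa)\le\Psi_v(\kappa)\le\Psi_v^{\Lambda}(\kappa)
\le C\,\Psi_v^{\Lambda^\circ}(C\kappa)$.
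\end{lemma}

\begin{proof}
Only the last inequality needs a proof. Let $F=\Lambda\cap[0,2)^n$ and
$B=\max_{[-2,2]^n}v$. Given $y_1,\dots,y_L\in\Lambda$, write $y_i\in y_i'+F$ with
$y_i'\in\Lambda^\circ$. Let $\by'$ consist of $y_1',\dots,y_L'$ and $L$ copies of
each $2e_k$. Then $\Sigma(\by)\subseteq F+\Sigma(\by')$, so
$v(\Sigma(\by))\le v(F)\,v(\Sigma(\by'))$. For $\theta=2^{n+1}B\kappa$ we have
\[
\Pi_\theta(\by')\le\prod_{i=1}^L\Big(1+\frac{Bv(y_i)}\theta\Big)
\Big(1+\frac B\theta\Big)^n
\le\prod_{i=1}^L\Big(1+\frac{2^{n+1}Bv(y_i)}\theta\Big)=\Pi_\kappa(\by).\qedhere
\]
\end{proof}

\subsection{Symbol Classes and Gabor Frames}
For a matrix $A$ indexed by a lattice let
\[
\bd_A(x)=\sup_\mu|A(\mu+x,\mu)|,\qquad \|A\|_{\cC_v}=\sum_x\bd_A(x)v(x).
\]
The matrices with finite norm form a Banach algebra $\cC_v$ of bounded operators
on $\ell^2$.

Let $\pi(x,\xi)f(t)=e^{2\pi i\xi\cdot t}f(t-x)$ and
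$V_gf(z)=\langle f,\pi(z)g\rangle$. The weighted Sj\"ostrand class is normed by
\[
\|\sigma\|_{\mif_v}=\int_{\bR^{2d}}\sup_{z\in\bR^{2d}}|V_\Phi\sigma(z,\zeta)|\,
v(\zeta)\,d\zeta,
\]
where $\Phi$ is a Gaussian on $\bR^{2d}$, and $\sigma^w$ denotes the Weyl transform
of $\sigma$. Put $j(z_1,z_2)=(z_2,-z_1)$ and
$C_gf=(\langle f,\pi(\lambda)g\rangle)_{\lambda\in\Lambda}$.

\begin{tm}\label{gabor}
There is a window $g\in L^2(\bR^d)$ with the following properties.

(i) $C_g:L^2(\bR^d)\to\ell^2(\Lambda)$ is an isometry.

(ii) The system $\{2^d\pi(\mu)g:\mu\in\Lambda^\circ\}$ is orthonormal.

(iii) Every bounded operator on $L^2(\bR^d)$ is a Weyl transform $\sigma^w$, and
its matrix $M(\sigma)=C_g\sigma^wC_g^*$ satisfies
$\|M(\sigma)\|_{\cC_v}\asymp\|\sigma\|_{\mif_{v\circ j\inv}}$. In particular, one
side is finite if and only if the other is.
\end{tm}

These facts are known. Take for $g$ the canonical tight window of the Gaussian
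Gabor frame on $\Lambda$. It belongs to the modulation space $M^1_v$ by~\cite{GL04},
see also \cite[Thm.~2.2]{Gro06}. Statement (ii) is the Wexler--Raz relation
\cite[Ch.~7.3]{book}, and (iii) is the almost diagonalization theorem
\cite[Thms.~3.2, 3.6]{Gro06}. By (iii), the orthogonal projection $P=C_gC_g^*=M(1)$
lies in $\cC_v$.

\section{Almost Diagonalization of the Inverse}

An \emph{envelope} is a non-negative $h\in\ell^1(\zn)$ with $h(-y)=h(y)$. Let
$\cI(h)$ be the set of invertible matrices $A$ on $\ell^2(\zn)$ with $\bd_A\le h$
and $\|A\inv\|\le1$, and put
\[
h^\dagger(x)=\sup_{A\in\cI(h)}|A\inv(x,0)|\in[0,1],
\]
with $\sup\emptyset=0$. Since $\cI(h)$ is invariant under conjugation by
translations, $\bd_{A\inv}\le h^\dagger$ for all $A\in\cI(h)$. This section
estimates $h^\dagger$ from both sides.

\subsection{Conjugation and Duality}
We start from the argument of Combes and Thomas~\cite{CT73}. For a bounded real
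function $f$ on $\zn$ let $B_f$ be the symmetric matrix with entries
$h(\lambda-\mu)\big(e^{|f(\lambda)-f(\mu)|}-1\big)$. If $A\in\cI(h)$, then $B_f$
dominates $e^fAe^{-f}-A$ entrywise. By a Neumann series,
\begin{equation}\label{ct}
\|B_f\|\le\tfrac12\quad\Longrightarrow\quad
\|e^fA\inv e^{-f}\|\le2\quad\text{for all } A\in\cI(h).
\end{equation}
In particular $e^{f(x)-f(0)}h^\dagger(x)\le2$ for such $f$.

\begin{lemma}\label{conj}
Let $w\ge1$ be even and submultiplicative on $\zn$ with $w(0)=1$. If
$\sum_yh(y)(w(y)-1)\le\frac12$, then $w\,h^\dagger\le2\,(2wh)^\dagger$.
\end{lemma}

\begin{proof}
For $R\ge1$ put $f=\log\min(w,R)$. Then
$|f(\lambda)-f(\mu)|\le\log w(\lambda-\mu)$, so $\|B_f\|\le\frac12$. If
$A\in\cI(h)$, then $2e^fAe^{-f}\in\cI(2wh)$ by~\eqref{ct}. The inverse of this matrix
has the entry $\frac12\min(w(x),R)A\inv(x,0)$ at $(x,0)$. Let $R\to\infty$.
\end{proof}

It is difficult to write down a good function $f$ directly, so we
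dualize~\eqref{ct}. Let $\cF$ be the space of real functions on $\zn$ that have a
finite limit at infinity. Put $\Gamma(t)=(e^t-1)_+$. For $f\in\cF$ and
$0\le\rho\in\ell^1$ define
\[
Q(f,\rho)=\sum_{y,z\in\zn}h(y)\sqrt{\rho(z)\rho(z+y)}\;
\Gamma\big(f(z+y)-f(z)\big).
\]

\begin{lemma}\label{dual}
If $h^\dagger(x)>0$, then there exist $T\ge0$ and $\rho\ge0$ with $\|\rho\|_1\le T$
such that
\begin{equation}\label{cert}
f(x)-f(0)+\log h^\dagger(x)\le\log2-\frac T4+Q(f,\rho)\qquad
\text{for all } f\in\cF .
\end{equation}
\end{lemma}

\begin{proof}
Put $\ell=\log(2/h^\dagger(x))>0$. The set
$\cK=\{(T,\rho):\rho\ge0,\ \|\rho\|_1\le T\le4\ell\}$ is convex, and it is compact
for pointwise convergence. Consider
\[
\cL(f;T,\rho)=\ell-T/4+Q(f,\rho)-f(x)+f(0).
\]
This function is convex in $f$ and concave in $(T,\rho)$. It is also continuous on
$\cK$. If $f$ is constant outside a finite set, this follows from dominated
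convergence. Every $f\in\cF$ is a uniform limit of such functions, and then $Q$
converges uniformly on $\cK$.

Fix $f$ and let $\gamma=\max\{Q(f,\rho):\|\rho\|_1\le1\}$, attained at $\rho_0$.
Since $h$ is even, $2Q(f,\rho)=\langle B_f\sqrt\rho,\sqrt\rho\rangle$, and so
$\|B_f\|=2\gamma$. If $\gamma\le\frac14$, then $\cL(f;0,0)\ge0$ by~\eqref{ct}.
If $\gamma>\frac14$, then convexity and $Q(0,\rho)=0$ give
$\|B_{f/(4\gamma)}\|\le\frac12$. Hence $f(x)-f(0)\le4\gamma\ell$, which means
$\cL(f;4\ell,4\ell\rho_0)\ge0$.

Thus $\inf_f\max_\cK\cL\ge0$. By the minimax theorem~\cite{Fan53} for
convex-concave functions that are continuous in a compact variable,
$\max_\cK\inf_f\cL\ge0$. This is~\eqref{cert}.
\end{proof}

\subsection{Almost Invariant Sets}
For a finite non-empty set $Z\subseteq\zn$ and a function $\phi\ge0$ put
\[
\partial_y(Z)=\frac{|Z\setminus(Z+y)|}{|Z|},\qquad
\partial_h(Z)=\sum_yh(y)\,\partial_y(Z),\qquad
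\phi^*(Z)=\sup_{b\in\zn}\phi(b-Z).
\]
Note that $\partial_{-y}(Z)=\partial_y(Z)\le1$. All our upper bounds follow from the
next theorem.

\begin{tm}\label{folner}
For every envelope $h$ and every function $\phi\ge0$ on $\zn$,
\begin{equation}\label{fol1}
\sum_x\phi(x)h^\dagger(x)\le160\sum_{m=1}^\infty e^{-m/5}\,
\inf_Z\Big(\phi^*(Z)\,e^{2m\partial_h(Z)}\Big).
\end{equation}
In particular, if $\partial_h(Z)\le\frac1{20}$, then
\begin{equation}\label{fol2}
\sum_x\phi(x)h^\dagger(x)\le1600\,\phi^*(Z).
\end{equation}
\end{tm}

\begin{proof}
We may assume that $\phi$ has finite support. For each $x$ with
$\phi(x)h^\dagger(x)>0$ choose $(T_x,\rho_x)$ by Lemma~\ref{dual}. For an integer
$m\ge3$ let $X_m$ be the set of those $x$ with $m-3\le T_x<m-2$, and let
$S=\sum_{x\in X_m}\phi(x)h^\dagger(x)$. We claim that, for every $Z$,
\begin{equation}\label{claim}
S\le2m^{3/2}e^{-(m-3)/4}\,\phi^*(Z)\,e^{2m\partial_h(Z)} .
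\end{equation}
Since $2m^{3/2}e^{-(m-3)/4}\le160e^{-m/5}$, this implies~\eqref{fol1}. Then
\eqref{fol2} follows from $\sum_{m\ge1}e^{-m/10}\le10$.

Assume $S>0$ and let $p(x)=\phi(x)h^\dagger(x)/S$, a probability on $X_m$. The
function $r_x=\rho_x+\delta_0+\delta_x$ has $\|r_x\|_1\le m$. Fix $\eta>0$ and define
\begin{align*}
q_x(b)&=\eta+\frac1{|Z|}\sum_{u\in Z}r_x(b-u),&
q&=\sum_{x\in X_m}p(x)\,q_x,\\
F_x&=\tfrac12\log q_x-\log q,&
f_x(z)&=\frac1{|Z|}\sum_{u\in Z}F_x(z+u).
\end{align*}
Then $f_x\in\cF$. We insert $f_x$ into~\eqref{cert} and average with respect to $p$.

\emph{Step 1: the term $Q$.} For fixed $y$, let a prime denote evaluation at $b+y$
instead of $b$. We apply Jensen's inequality to $\Gamma$, substitute $b=z+u$, and use
the Cauchy--Schwarz inequality in $u$. This gives
\[
Q(f_x,\rho_x)\le\sum_yh(y)\sum_b\sqrt{q_xq_x'}\;\Gamma(F_x'-F_x).
\]
Since $e^{F_x'-F_x}=(q/q')\sqrt{q_x'/q_x}$, we have
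\[
\sqrt{q_xq_x'}\;\Gamma(F_x'-F_x)
=\Big(\frac{q_x'\,q}{q'}-\sqrt{q_xq_x'}\Big)_+
\le\frac{q_x'}{q'}\,(q-q')_++(q_x'-q_x)_+ .
\]
The average of $q_x'/q'$ with respect to $p$ is $1$. Both $q_x-\eta$ and $q-\eta$
are convolutions of $\chi_Z/|Z|$ with a non-negative function of mass at most $m$.
Hence $\sum_b(q-q')_+$ and $\sum_b(q_x'-q_x)_+$ are at most $m\,\partial_y(Z)$, and
\begin{equation}\label{step1}
\sum_xp(x)\,Q(f_x,\rho_x)\le2m\,\partial_h(Z).
\end{equation}

\emph{Step 2: the values at $0$ and $x$.} For $u\in Z$ we have $q_x(x+u)\ge1/|Z|$ and
$q(u)\ge1/|Z|$. By Jensen's inequality,
$|Z|\inv\sum_{u\in Z}\log q_x(u)\le\log(\eta+m/|Z|)$. Therefore
\[
f_x(x)-f_x(0)+\log h^\dagger(x)\ge-\frac12\log(m+\eta|Z|)
-\frac1{|Z|}\sum_{u\in Z}\log\frac{|Z|\,q(x+u)}{h^\dagger(x)} .
\]
Another application of Jensen's inequality gives
\begin{align*}
\sum_x\frac{p(x)}{|Z|}\sum_{u\in Z}\log\frac{|Z|\,q(x+u)}{h^\dagger(x)}
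&\le\log\Big(\frac1S\sum_bq(b)\,\phi(b-Z)\Big)\\
&\le\log\frac{m\,\phi^*(Z)+\eta|Z|\,\|\phi\|_1}S .
\end{align*}

We combine these estimates with \eqref{cert} and~\eqref{step1}, and let $\eta\to0$.
The result is
\[
-\frac12\log m-\log\frac{m\,\phi^*(Z)}S\le\log2-\frac{m-3}4+2m\,\partial_h(Z),
\]
which is~\eqref{claim}.
\end{proof}

\rems 1. The constants do not depend on $n$, and the proof works on every countable
abelian group.

2. The idea of localizing on a scale at which the commutators with $A$ are small is
due to Sj\"ostrand~\cite{Sjo95}, who used smooth cut-offs on cubes. The model for
the passage to arbitrary sets was the Pl\"unnecke--Ruzsa inequality
$|\Sigma(\by)|\le|Z|\prod_i(1+\partial_{y_i}(Z))$, see~\cite{Ruz89}. We do not use
that inequality.

\medskip
Theorem~\ref{folner} contains the theorem of Baskakov.

\begin{cor}\label{bask}
If the envelope $h$ is in $\ell^1_v$, then so is $h^\dagger$.
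\end{cor}

\begin{proof}
For $\eta>0$ put $w(x)=\inf_{y\in\zn}e^{\eta|y|}v(x-y)$. This function is even and
submultiplicative, and $1\le w(x)\le\min(v(x),e^{\eta|x|})$. By dominated
convergence, $\sum h(w-1)\le\frac12$ for small $\eta$. The GRS-condition gives
$v(y)\le C_\eta e^{\eta|y|}$, and hence $v\le C_\eta w$. A large cube $Z$ satisfies
$\partial_{2wh}(Z)\le\frac1{20}$. Lemma~\ref{conj} and~\eqref{fol2} with
$\phi\equiv1$ yield $\sum v\,h^\dagger\le3200\,C_\eta|Z|$.
\end{proof}

\subsection{Extremal Matrices}
We now build matrices whose inverses are large on a prescribed set of subset sums.
If $K$ is real and skew-symmetric, then $\|(I+K)\inv\|\le1$, so only the entries of
the inverse need attention. The product of rotations in the proof is borrowed from
perfect state transfer on the hypercube~\cite{CDEL}.

\begin{prop}\label{lower}
Let $\by=(y_1,\dots,y_L)$ be a sequence in $\zn$ and $\kappa>0$. There is a real
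skew-symmetric matrix $K$ with finitely many non-zero entries, all on the
diagonals $\pm y_i$, such that $\|K\|_{\cC_v}\le4\pi\kappa$ and
\[
\bd_{(I+K)\inv}(x)\ge\frac1{2\,\Pi_\kappa(\by)}\qquad\text{for all } x\in\Sigma(\by).
\]
\end{prop}

\begin{proof}
For $L=0$ take $K=0$. Otherwise put $c_i=v(y_i)/\kappa$, and define
$\alpha_i\in(0,\pi/2]$ and $t>0$ by
\[
\sin\alpha_i=\min\Big(1,\frac2{1+c_i}\Big),\qquad
t=2\sum_i\log\min(1+c_i,2).
\]
We have $t\ge\sum_i\min(c_i,1)$ and
$\alpha_ic_i\le\frac\pi2c_i\sin\alpha_i\le\pi\min(c_i,1)$. Thus
\begin{equation}\label{param}
\sum_i\alpha_ic_i\le\pi t,\qquad
e^{-t/2}\prod_i\sin\alpha_i=\frac1{\Pi_\kappa(\by)} .
\end{equation}

Fix $x=\sum_{i\in I}y_i\in\Sigma(\by)$. For $0\le s\le t$ let $p_s$ be the
convolution of the probabilities
\[
\cos^2(\alpha_is/t)\,\delta_0+\sin^2(\alpha_is/t)\,\delta_{y_i},\qquad i\in I,
\]
and let $p_s^{(i)}$ be the same convolution without the factor $i$. For $s>t$ put
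$p_s=p_t$. On $[0,t]$ we have
\[
\frac{d}{ds}\,p_s(z)=\sum_{i\in I}\big(J_{i,s}(z-y_i)-J_{i,s}(z)\big),\qquad
J_{i,s}=\frac{2\alpha_i}t\sin\frac{\alpha_is}t\cos\frac{\alpha_is}t\;p_s^{(i)} .
\]
Moreover $p_s(z)\ge\cos^2(\alpha_is/t)\,p_s^{(i)}(z)$ and
$p_s(z+y_i)\ge\sin^2(\alpha_is/t)\,p_s^{(i)}(z)$. It follows that
$0\le J_{i,s}(z)\le\frac{2\alpha_i}t\sqrt{p_s(z)p_s(z+y_i)}$. Now define
\[
u=\Big(\delta_0+\int_0^\infty e^{-s}p_s\,ds\Big)^{1/2},\qquad
J_i=\int_0^te^{-s}J_{i,s}\,ds .
\]
Integration by parts and the Cauchy--Schwarz inequality give
\begin{gather}
u(z)^2+\sum_{i\in I}\big(J_i(z)-J_i(z-y_i)\big)=2\delta_0(z),\label{div}\\
0\le J_i(z)\le\frac{2\alpha_i}t\,u(z)\,u(z+y_i).\label{cap}
\end{gather}

Let $D_i$ be the matrix whose only entries are
$D_i(z,z+y_i)=J_i(z)/(u(z)u(z+y_i))$, with $0/0=0$. Put
$K_x=\sum_{i\in I}(D_i-D_i^T)$. This matrix is supported on
$\Sigma(\by)\times\Sigma(\by)$, and by~\eqref{cap}
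\begin{equation}\label{env}
\bd_{K_x}\le\sum_{i=1}^L\frac{2\alpha_i}t\,(\delta_{y_i}+\delta_{-y_i}).
\end{equation}
Dividing~\eqref{div} by $u(z)$ on the support of $u$, we find
$(I+K_x)u=2\delta_0/u(0)$. Since $u(0)\ge1$ and
$u(x)^2\ge e^{-t}\prod_i\sin^2\alpha_i$, we obtain from~\eqref{param} that
\[
(I+K_x)\inv(x,0)=\frac{u(0)u(x)}2\ge\frac1{2\,\Pi_\kappa(\by)} .
\]

Finally, move the matrices $K_x$, $x\in\Sigma(\by)$, to pairwise disjoint
translates of $\Sigma(\by)$, and let $K$ be their direct sum. Then $K$ still
satisfies~\eqref{env}, and so
$\|K\|_{\cC_v}\le\frac{4\kappa}t\sum_i\alpha_ic_i\le4\pi\kappa$.
\end{proof}

\section{The Quantitative Wiener Property}

\subsection{Matrix Formulation}
To apply Theorem~\ref{folner} we need almost invariant sets that are comparable to
sets of subset sums. For monotone weights, boxes suffice. The proof uses a device
from the theory of the $K$-functional, namely that concave functions are
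superpositions of the functions $\min(s,\cdot)$.

\begin{lemma}\label{box}
Let $v$ be monotone and let $h$ be an envelope. Then there exist a box $Z$ and a
sequence $\by$ in $\zn$ with non-negative coordinates such that
\[
|Z|\,e^{\partial_h(Z)}\le8^n\,|\Sigma(\by)|\qquad\text{and}\qquad
|\by|_v\le4n\,\|h\|_{\ell^1_v} .
\]
\end{lemma}

\begin{proof}
Fix a coordinate $i$. For $s\in\bN$ let
$\beta(s)=\sum_{z\in\zn}h(z)\min(1,|z_i|/s)$. Let $R_i\in\bN$ minimize
$se^{\beta(s)}$, and let $M_i$ be the minimum. Then $\beta(s)\ge\log(M_i/s)$ for all
$s$. The box $Z=\prod_i\{0,\dots,R_i-1\}$ satisfies
$\partial_z(Z)\le\sum_i\min(1,|z_i|/R_i)$, and hence
$|Z|e^{\partial_h(Z)}\le\prod_iM_i$.

Let $k\ge0$ be the least integer with $M_i<8\cdot2^k$. It suffices to find positive
multiples of $e_i$ whose weights sum to at most $4\|h\|_{\ell^1_v}$ and whose subset
sums contain $\{0,\dots,2^k-1\}e_i$. We may assume $k\ge1$, so that
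$M_i\ge4\cdot2^k$. We claim that
\begin{equation}\label{major}
\sum_{l=0}^{k-1}\min(s,2^l)\le2\sum_zh(z)\min(s,|z_i|)\qquad
\text{for } s\in\bN\cup\{\infty\}.
\end{equation}
Indeed, for $s\le2^k$ the left side is at most
\[
s\big(\log_2(2^k/s)+2\big)\le s\log_2(M_i/s)\le2s\,\beta(s).
\]
For $s\ge2^k$ the left side is constant and the right side is non-decreasing.

Put $\omega(0)=0$ and $\omega(t)=\inf_{u\in\bN}v(ue_i)(1+t/u)$ for $t\in\bN$. The
sequence $\omega$ is concave and non-decreasing, so
$\omega(t)=\sum_{s\in\bN\cup\{\infty\}}\mu_s\min(s,t)$ with $\mu_s\ge0$. Also
$\omega(|z_i|)\le2v(z)$, because $v$ is monotone. Thus~\eqref{major} implies
\[
\sum_{l=0}^{k-1}\omega(2^l)\le2\sum_zh(z)\,\omega(|z_i|)\le4\|h\|_{\ell^1_v}.
\]
For every $u\in\bN$, the number $2^l$ is a sum of at most $1+2^l/u$ positive
integers not exceeding $u$. Since $v$ is monotone and $2^l$ has finitely many
partitions, $2^le_i$ is a sum of positive multiples of $e_i$ whose weights sum to at
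most $\omega(2^l)$. We take these vectors for $l=0,\dots,k-1$.
\end{proof}

Let
\[
N_v^{\cC}(\kappa)=\sup\{\|A\inv\|_{\cC_v}:\|A\|_{\cC_v}\le\kappa,\ \|A\inv\|\le1\}
\]
be the analogue of $N_v$ for matrices on $\zn$.

\begin{tm}\label{matrix}
Let $\kappa\ge1$.

(a) $\Psi_v(\kappa)\le2\,N_v^\cC(1+4\pi\kappa)$.

(b) If $v$ is monotone, then $N_v^\cC(\kappa)\le3200\cdot8^n\,\Psi_v(400n\kappa)$.

(c) For every $v$ and $0<\eps\le1$,
$N_v^\cC(\kappa)\le3200\,\Psi_v(1200\kappa/\eps)^{1+\eps}$.
\end{tm}

\begin{proof}
Part (a) follows from Proposition~\ref{lower} with $A=I+K$.

For the upper bounds let $\|A\|_{\cC_v}\le\kappa$ and $\|A\inv\|\le1$. The envelope
$h(y)=\max(\bd_A(y),\bd_A(-y))$ has $\|h\|_{\ell^1_v}\le2\kappa$. For
$\theta\ge4\kappa$ put
\[
w=w_\theta,\qquad\phi=v/w,\qquad H=2wh .
\]
Then $\sum h(w-1)\le2\kappa/\theta\le\frac12$. From this and Lemma~\ref{conj} we get
\begin{equation}\label{reduce}
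\|A\inv\|_{\cC_v}\le2\sum_x\phi(x)H^\dagger(x),\qquad
\partial_H(Z)\le2\,\partial_h(Z)+\frac{4\kappa}\theta .
\end{equation}

(b) Let $\theta=400n\kappa$. For $m\ge1$ apply Lemma~\ref{box} to the envelope $4mh$.
We obtain $Z$ and $\by$ with $|Z|e^{4m\partial_h(Z)}\le8^n|\Sigma(\by)|$ and
$|\by|_v\le32nm\kappa$. If $x$ has non-negative coordinates, then monotonicity
and~\eqref{shift} give
\[
v(x)\,|\Sigma(\by)|\le v\big(x+\Sigma(\by)\big)
\le\Psi_v(\theta)\,w(x)\,e^{|\by|_v/\theta}.
\]
Since $\phi$ is even in each coordinate, it follows that
$\|\phi\|_\infty|\Sigma(\by)|\le\Psi_v(\theta)e^{|\by|_v/\theta}$. Using
$\phi^*(Z)\le|Z|\,\|\phi\|_\infty$, we conclude that
\[
\phi^*(Z)\,e^{2m\partial_H(Z)}\le8^n\,\Psi_v(\theta)\,e^{(32n+8)m\kappa/\theta}
\le8^n\,\Psi_v(\theta)\,e^{m/10}.
\]
Now (b) follows from \eqref{fol1} and~\eqref{reduce}.

(c) Let $\kappa_1=100\kappa$ and $\theta=12\kappa_1/\eps$. We may assume
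$\Psi_v(\theta)<\infty$. We construct $Z=\Sigma(\by)$ greedily, starting from the
empty sequence. As long as there is a point $y$ with
$\partial_y(Z)>v(y)/\kappa_1$, we append it to $\by$. Such a point has
$v(y)<\kappa_1$, and appending it multiplies $|Z|$ by
$1+\partial_y(Z)\ge2^{v(y)/\kappa_1}$. At every stage we therefore have
\[
2^{|\by|_v/\kappa_1}\le|Z|\le v(Z)\le\Psi_v(\theta)\,e^{|\by|_v/(2\kappa_1)},
\]
and so $|\by|_v\le6\kappa_1\log\Psi_v(\theta)$. Since $v\ge1$, the process stops. The
final set satisfies $\partial_y(Z)\le v(y)/\kappa_1$ for all $y$. By~\eqref{reduce},
$\partial_H(Z)\le\frac1{25}+\frac1{300}<\frac1{20}$.

For $z\in Z$ and $b\in\zn$ we have $w(b)\le w(b-z)w(z)\le w(b-z)\Pi_\theta(\by)$.
Applying~\eqref{shift} to $-\by$, we find
\[
\phi(b-Z)\le\frac{\Pi_\theta(\by)}{w(b)}\,v(b-Z)
\le\Psi_v(\theta)\,e^{2|\by|_v/\theta}\le\Psi_v(\theta)^{1+\eps}.
\]
Now (c) follows from \eqref{fol2} and~\eqref{reduce}.
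\end{proof}

\subsection{Sj\"ostrand's Class}

\begin{tm}[Quantitative Wiener Property]\label{main}
Let $v$ be an admissible weight on $\bR^{2d}$. There is a constant $C=C(v,d)$ such
that the following holds for all $\kappa\ge1$.

(a) $\Psi_v(\kappa)\le C\,N_v(C\kappa)$.

(b) If $v$ is monotone, then $N_v(\kappa)\le C\,\Psi_v(C\kappa)$.

(c) $N_v(\kappa)\le C\,\Psi_v(C\kappa/\eps)^{1+\eps}$ for all $0<\eps\le1$.
\end{tm}

\begin{proof}
The map $v\mapsto v\circ j\inv$ preserves admissibility, monotonicity, and $\Psi_v$.
We may therefore prove the theorem with $N_{v\circ j\inv}$ in place of $N_v$, and by
Theorem~\ref{gabor}(iii) we may measure symbols by $\|M(\sigma)\|_{\cC_v}$. After
rescaling the weight, the results on matrices apply on $\Lambda$ and on
$\Lambda^\circ$.

(b), (c) Let $\|M(\sigma)\|_{\cC_v}\le C\kappa$, $\tau^w=(\sigma^w)\inv$, and
$\|\tau^w\|\le1$. Since $C_g$ is an isometry with range projection $P$, the matrix
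\[
A=M(\sigma)+I-P\qquad\text{has the inverse}\qquad A\inv=M(\tau)+I-P,
\]
and $\|A\inv\|\le1$. Because $P\in\cC_v$, we have $\|A\|_{\cC_v}\le C'\kappa$ and
$\|M(\tau)\|_{\cC_v}\le\|A\inv\|_{\cC_v}+C'$. The assertions follow from
Theorem~\ref{matrix}, Lemma~\ref{lattice}, and $\Psi_v\ge1$.

(a) Let $\by$ be a sequence in $\Lambda^\circ$, and let $K$ be the matrix on
$\Lambda^\circ$ provided by Proposition~\ref{lower}. Let
$E:\ell^2(\Lambda^\circ)\to\ell^2(\Lambda)$ be extension by zero. By
Theorem~\ref{gabor}(ii), $U=2^dC_g^*E$ is an isometry into $L^2(\bR^d)$. Define
$\sigma$ by $\sigma^w=I+UKU^*$. Since $UKU^*$ is skew-adjoint, $\sigma^w$ has an
inverse $\tau^w$ of norm at most $1$. Moreover
\[
M(\sigma)=P+4^dP\,(EKE^*)\,P,\qquad\text{so}\quad\|M(\sigma)\|_{\cC_v}\le C\kappa .
\]
From $\sigma^wU=U(I+K)$ we obtain $(I+K)\inv=U^*\tau^wU=4^dE^*M(\tau)E$. Hence
\[
4^d\,\|M(\tau)\|_{\cC_v}\ge\|(I+K)\inv\|_{\cC_v}
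\ge\frac{v(\Sigma(\by))}{2\,\Pi_\kappa(\by)} .
\]
Take the supremum over $\by$ and use Lemma~\ref{lattice}.
\end{proof}

\rem The same matrix $A$ and Corollary~\ref{bask} give $\tau\in\mif_v$ for every
admissible weight, also when $\Psi_v$ is infinite. This is
\cite[Thm.~4.6]{Gro06}.

\subsection{The Weights with Norm Control}

\begin{cor}\label{char}
The class $\mif_v$ has norm-controlled inversion if and only if $v$
satisfies~\eqref{crit}. The same is true for $\cC_v$.
\end{cor}

\begin{proof}
By Theorems \ref{main} and~\ref{matrix} we must show that~\eqref{crit} holds if and
only if $\Psi_v(\kappa)<\infty$ for all $\kappa$.

Assume that $\Psi_v$ is finite. If a set $\{y\in\zn:v(y)\le B\}$ were infinite, it
would contain, for every $L$, points $y_1,\dots,y_L$ with $2^L$ distinct subset sums.
This would give $\Psi_v(2B)\ge(4/3)^L$ for all $L$. Hence $v(y)\to\infty$ as
$|y|\to\infty$. Now
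\[
\frac{v(y_1+\dots+y_L)}{v(y_1)\cdots v(y_L)}
\le\Psi_v(\kappa)\prod_{i=1}^L\Big(\frac1{v(y_i)}+\frac1\kappa\Big)
\]
shows that $a_L(v)\le\Psi_v(\kappa)\kappa^{-L}$ for all $\kappa$, and~\eqref{crit}
follows.

Conversely, assume~\eqref{crit} and fix $\kappa\ge1$. There are $L$ and a finite set
$F$ such that $v(y_1+\dots+y_L)\le\prod_{i=1}^L(v(y_i)/\kappa)$ whenever all $y_i$
lie outside $F$. Grouping terms in blocks of length $L$, we get
$v(\sum_{i\in I}y_i)\le\kappa^L\prod_{i\in I}(v(y_i)/\kappa)$ for any number of points
outside $F$. Summation over $I$ gives $v(\Sigma(\by))\le\kappa^L\Pi_\kappa(\by)$ for
every sequence outside $F$. If $\by$ consists of $k$ copies of one point $y\in F$,
then the GRS-condition gives
\[
v(\Sigma(\by))\le\sum_{l=0}^kv(ly)\le C_{y,\kappa}\,(1+1/\kappa)^k
\le C_{y,\kappa}\,\Pi_\kappa(\by).
\]
Splitting an arbitrary sequence into these $|F|+1$ parts, we obtain
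$\Psi_v(\kappa)\le\kappa^L\prod_{y\in F}C_{y,\kappa}$.
\end{proof}

\rems 1. Let $v(z)=e^{\psi(|z|)}$, where $\psi$ is concave, increasing, and
unbounded, with $\psi(0)=0$ and $\psi(t)=o(t)$. For $t_1\ge s$ we have
\[
\psi(t_1)+\psi(t_2)-\psi(t_1+t_2)\ge\psi(s)+\psi(t_2)-\psi(s+t_2),
\]
and the right side tends to $\psi(s)$ as $t_2\to\infty$. Hence $a_2(v)=0$, and all
these weights give norm control. This includes weights of growth $e^{|z|/\log|z|}$,
to which the method of~\cite{SaSh19} does not apply.

2. Growth of the weight does not suffice. Let $c$ be the Cantor function, extended
to $[0,\infty)$ by $c(3t)=2c(t)$. It is subadditive~\cite{Dob96}, and
$c(t)\asymp t^{\log2/\log3}$. So $v(z)=e^{c(|z|)}$ is admissible and monotone, and it
lies between two of the subexponential weights in~\eqref{table}. But
$c(\sum_{l\in I}2\cdot3^l)=\sum_{l\in I}c(2\cdot3^l)$ for every finite
$I\subseteq\bN$. Hence $a_L(v)=1$ for all $L$, and norm control fails.

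\subsection{The Standard Weights}
Put
\[
W(\theta)=\sup_{x\in\zn}\frac{v(x)}{w_\theta(x)},\qquad
R(\theta)=\sup\Big\{\frac{\theta|y|}{v(y)}:\ y\in\zn,\ v(y)\le\theta\Big\}.
\]

\begin{lemma}\label{explicit}
For $\kappa\ge1$ we have
$\Psi_v(\kappa)\le C_n\,W(3\kappa)\,(1+R(3\kappa))^n$.
\end{lemma}

\begin{proof}
Let $\theta=3\kappa$, $w=w_\theta$, and $R=R(\theta)$. Split $\by$ into the part $\by'$
where $v\le\theta$ and the remainder $\by''$. Then
\[
w(\Sigma(\by''))\le\prod_i\big(2+v(y_i'')/\theta\big)\le\Pi_\kappa(\by'').
\]
With $u=|\by'|_v/\theta$ we have $\sum_i|y_i'|\le Ru$, and so
\[
|\Sigma(\by')|\le(1+Ru)^n\le C_n(1+R)^n\,2^u\le C_n(1+R)^n\,\Pi_\theta(\by').
\]
On $\Sigma(\by')$ we have $w\le\Pi_\theta(\by')$, and
$\Pi_\theta(\by')^2\le\Pi_\kappa(\by')$. The lemma follows from
$v(\Sigma(\by))\le W(\theta)\,w(\Sigma(\by'))\,w(\Sigma(\by''))$.
\end{proof}

\begin{cor}\label{standard}
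The estimates~\eqref{table} hold for $N_v$, and also for $N_v^\cC$ with $n$ in place
of $2d$.
\end{cor}

\begin{proof}
The three weights are monotone, so it suffices to prove~\eqref{table} for $\Psi_v$.

\emph{Lower bounds.} For the polynomial weight with $s\ge1$, take $\lceil\kappa\rceil$
copies of each $e_i$. For $s<1$, take all $2^le_i$ with $1\le2^l\le\kappa^{1/s}$. In
both cases $|\by|_v\le C\kappa$, and $\Sigma(\by)$ is a cube with side comparable to
$\kappa^{1/\min(s,1)}$. Hence $\Psi_v(\kappa)\ge c\,\kappa^{(s+n)/\min(s,1)}$.

For the logarithmic weight take the $L\asymp\kappa^{1/r}$ points $2^le_1$ at which
$v\le\kappa/2$. This gives $\Psi_v(\kappa)\ge(4/3)^L$. For the subexponential weight,
$L$ copies of $e_1$ give $\log\Psi_v(\kappa)\ge aL^b-e^aL/\kappa$. Choose $L$ near a
small multiple of $\kappa^{1/(1-b)}$.

\emph{Upper bounds.} We use Lemma~\ref{explicit}. For $\theta\ge1$, the quantity
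$R(\theta)$ is at most $\theta^{1/\min(s,1)}$, $\theta\exp(\theta^{1/r})$, and $C\theta$
in the three cases. To estimate $W$, observe that every submultiplicative function
$w\le1+v/\theta$ with $w(0)=1$ satisfies $w\le w_\theta$.

The first two weights have the form $v=(1+\ell)^s$ with a subadditive function
$\ell$, namely $\ell(z)=|z|$ or $\ell(z)=\log(1+|z|/e)$ (with $s=r$). For $s\le1$ take
$w=1+\ell^s/\theta$. For $s\ge1$ take $w=(1+\ell/(s\theta))^s$, which is at most
$1+v/\theta$ by the mean value theorem. We obtain
$W(\theta)\le C\theta^{\max(s,1)}$, and the first two lines of~\eqref{table} follow.

For $v(z)=e^{a|z|^b}$ take $w(z)=e^{\psi(|z|)}$ with the concave function
$\psi(t)=a((t+t_0)^b-t_0^b)$. For $t\le t_0$ we have
$\psi(t)\le abt_0^{b-1}t\le abt^b$, and so
\[
(e^{\psi(t)}-1)\,e^{-at^b}\le abt_0^{b-1}\,t\,e^{-a(1-b)t^b}\le Ct_0^{b-1}.
\]
The function $\psi(t)-at^b$ decreases, so for $t\ge t_0$ we have
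$e^{\psi(t)-at^b}\le e^{-a(1-b)t_0^b}\le Ct_0^{b-1}$. Thus $w\le1+v/\theta$ if
$t_0^{1-b}=C\theta$. Since $v\le e^{at_0^b}w$, we conclude that
$\log W(\theta)\le C'\theta^{b/(1-b)}$.
\end{proof}

\rems 1. Let $\mathcal B_{r,\alpha}$ be the algebra of matrices on $\zn$ with norm
\[
\Big(\sum_{k\ge0}(1+k)^{\alpha r+n-1}\sup_{|x|_1\ge k}\bd_A(x)^r\Big)^{1/r}
\]
for $1\le r<\infty$, and $\sup_x(1+|x|_1)^\alpha\bd_A(x)$ for $r=\infty$, which is
Jaffard's class. For $\alpha>n(1-1/r)+1$, Shin and Sun~\cite{SS19} proved that
\[
\|A\inv\|_{\mathcal B_{r,\alpha}}\le
C\,\|A\inv\|\,\big(\|A\inv\|\,\|A\|_{\mathcal B_{r,\alpha}}\big)^{\alpha+n/r},
\]
and that the exponent cannot be lowered by more than $1$. In fact it cannot be
lowered at all. Apply Proposition~\ref{lower} with $v\equiv1$ to $\kappa\in\bN$ copies
of each $e_i$. Then $A=I+K$ has bandwidth $1$, entries of size $O(\kappa)$, and
$\|A\inv\|\le1$, while $\bd_{A\inv}\ge\frac12e^{-n}$ on $\{0,\dots,\kappa\}^n$. Hence
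$\|A\inv\|_{\mathcal B_{r,\alpha}}\ge c\,\kappa^{\alpha+n/r}$.

2. We have not been able to remove $\eps$ from Theorem~\ref{main}(c) for weights
that are not monotone. The loss arises when the almost invariant set is compared
with a set of subset sums. We expect that (b) holds for every admissible weight.

\end{document}
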